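\documentclass[12pt, a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{dummy}{dummy}[section]
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{lemma}[dummy]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[dummy]{Remark}
\newtheorem{example}[dummy]{Example}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\CC{\mathcal C}
\def\FF{\mathcal F}
\def\HH{\mathcal H}
\def\KK{\mathcal K}
\def\NN{\mathcal N}
\def\OO{\mathcal O}
\def\PP{\mathcal P}
\def\eps{\epsilon}
\def\tors{\mathrm{tors}}
\def\ab{\mathrm{ab}}
\def\la{\langle}
\def\ra{\rangle}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}

\title[Bogomolov-Prokhorov invariant for arbitrary actions]
{The Bogomolov-Prokhorov invariant of surfaces for arbitrary finite group actions}
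\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the invariant $H^1(G,H^2(M,\Z))$ for every finite group $G$ acting faithfully on a complex smooth projective surface $M$, with no condition on stabilizers, fixed points or $H_1(M,\Z)$. For rational surfaces it is the third reduced equivariant cohomology group of the non-free locus. For cyclic groups and $H_1(M,\Z)=0$ we obtain a closed formula. In general the answer also involves a fundamental class, and we show that this class cannot be omitted. This extends results of Bogomolov and Prokhorov, of Shinder, and of Kresch and Tschinkel.
\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act faithfully on a smooth projective complex surface $M$. The subject of this paper is the finite abelian group
\begin{equation}\label{H1}
H^1(G,H^2(M,\Z)).
\end{equation}
It does not change under stable $G$-birational equivalence \cite[Lemma 2.1]{Sh}. For rational $M$ it equals $H^1(G,\mathrm{Pic}(M))$. The latter group goes back to Manin \cite{Ma}, and it obstructs stable linearizability of finite subgroups of the plane Cremona group.

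\medskip

Bogomolov and Prokhorov \cite{BP} expressed (\ref{H1}) through the fixed curves when $M$ is rational and $G$ has prime order. For groups of prime order acting on simply connected four-manifolds there is an earlier result of this kind due to Edmonds \cite{Ed}. Shinder \cite[Theorem 1.1]{Sh} identified (\ref{H1}) with $\bigoplus_{D\subset M^G}H^1(D,\Z)\otimes\Z/m$ under four assumptions: $G=\Z/m$, every stabilizer is trivial or equal to $G$, there is a fixed point, and $H_1(M,\Z)=0$.

\medskip

For rational $M$ and any $G$, Kresch and Tschinkel \cite{KT} gave an algorithm which finds the Brauer group of the stack $[M/G]$ from the curves with non-trivial stabilizer; see also \cite{PZ}. It determines (\ref{H1}) when $G$ has a fixed point. In general it gives only the kernel of a differential $H^1(G,\mathrm{Pic}(M))\to H^3(G,\C^*)$. The image of this differential, the third Amitsur group, can be non-zero, and in \cite{KT,TZ,STZ} it is computed using the $G$-module $\mathrm{Pic}(M)$ itself.

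\medskip

In this paper we remove all four assumptions. Let $X=M/G$, and let $\Sigma\subset M$ be the set of points with non-trivial stabilizer. It is a finite union of curves and points. Let $Q=[C^0(M)\to Z^1(M)]$ be the truncation of the singular cochain complex of $M$, so that the cohomology of $Q$ consists of $H^0(M,\Z)$ and $H^1(M,\Z)$. We consider the hypercohomology groups
\[
K^j(\Sigma)=\mathbb H^j\bigl(G,\Cone(Q\to C^*(\Sigma))\bigr).
\]
If $H^1(M,\Z)=0$, then $Q$ is quasi-isomorphic to $\Z$. In this case $K^*(\Sigma)$ is the reduced equivariant cohomology of $\Sigma$. It depends only on the $G$-space $\Sigma$, and there is an exact sequence
\begin{equation}\label{eq-K}
H^3(G,\Z)\to H^3_G(\Sigma,\Z)\to K^3(\Sigma)\to H^4(G,\Z)\to H^4_G(\Sigma,\Z).
\end{equation}
Finally, let $t\colon H_1(X,\Z)\to H_1(M,\Z)^G$ be the transfer, which sends a loop avoiding $\Sigma/G$ to its full preimage.

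\begin{theorem}\label{main-thm}
For every finite group $G$ acting faithfully on a smooth projective surface $M$ there is a natural exact sequence
\[
K^2(\Sigma)\to\Ker t\to H^1(G,H^2(M,\Z))\to K^3(\Sigma)\to\Coker t.
\]
\end{theorem}

\begin{corollary}\label{cor-main}
Assume that $H_1(M,\Z)=0$, and let $G_0\subset G$ be the subgroup generated by all stabilizers. Then there is an exact sequence
\[
K^2(\Sigma)\to(G/G_0)^{\ab}\to H^1(G,H^2(M,\Z))\to K^3(\Sigma)\to0.
\]
If in addition $p_g(M)=0$, or $G$ has a fixed point, or $G$ is perfect, then
\[
H^1(G,H^2(M,\Z))\simeq K^3(\Sigma).
\]
In particular this holds for every finite group acting on a rational surface.
\end{corollary}

For $G=\Z/m$ we can be more explicit. Let $B$ run over the irreducible curves in $\Sigma/G$; in the cyclic case they are smooth. Write $g_B$ for the genus of $B$, $D_B\subset M$ for its reduced preimage, and $r_B$ for the number of components of $D_B$. Let $I_B\subset G$ be the subgroup fixing $D_B$ pointwise, and let $e_B=|I_B|$. Fix a faithful character $\chi$ of $G$. Its restriction to $I_B$ is the $w_B$-th power of the character of the normal bundle of $D_B$, for some $w_B\in(\Z/e_B)^*$. We endow
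\[
\Lambda=\bigoplus_B H^1(B,\Z)\otimes\Z/e_B
\]
with the perfect pairing $\la\beta,\beta'\ra=\sum_B w_B(\beta_B\cdot\beta'_B)/e_B\in\Q/\Z$. Let $J\subset\Lambda$ be the image of $H^1(X,\Z)$ under restriction.

\begin{theorem}\label{thm-cyclic}
Let $G=\Z/m$ act faithfully on a smooth projective surface $M$.

\textup{(1)} Assume that $H_1(M,\Z)=0$, and let $\nu$ be the greatest common divisor of the lengths of the orbits. Then
\[
H^1(G,H^2(M,\Z))\simeq T\oplus T,
\]
where $T$ is the abelian group with generators $u$ and $a_{B,i}$, $1\le i\le g_B$, and relations
\[
\nu u=0,\qquad e_Ba_{B,i}=r_Bu.
\]

\textup{(2)} Assume only that $H_1(M,\Z)$ is torsion-free. Then $J\subset J^\perp$, and the group \textup{(\ref{H1})} has a filtration with successive quotients $R$, $J^\perp/J$, $\Hom(R,\Q/\Z)$. Here $R$ is the quotient \textup{(\ref{eq-R})} of $H_1(X,\Z)_\tors$, and $R=H_1(X,\Z)$ if the latter group is finite. In particular, if $H_1(X,\Z)$ is torsion-free, then
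\[
H^1(G,H^2(M,\Z))\simeq J^\perp/J.
\]
\end{theorem}

In view of these results one could expect that $\Sigma$ always determines (\ref{H1}) when $H_1(M,\Z)=0$. This is false, and one more piece of data is needed. Choose an equivariant map $f\colon M\to Y$ to a connected $G$-CW complex which induces an isomorphism on $H_1(-,\Z)$. One can take a point if $H_1(M,\Z)=0$, and the Albanese variety if $H_1(M,\Z)$ is torsion-free. In general one can take an aspherical space obtained from $M$ by attaching free orbits of cells. Let $\mu\in H_4^G(Y,\Sigma;\Z)$ be the image of the fundamental class of $(X,\Sigma/G)$ in the relative equivariant homology of the map $f|_\Sigma$.

\begin{theorem}\label{thm-mu}
\textup{(1)} For all $M$ and $G$ the group \textup{(\ref{H1})} is determined by $f|_\Sigma\colon\Sigma\to Y$ and $\mu$, through formula \textup{(\ref{eq-cone})}.

\textup{(2)} The class $\mu$ cannot be omitted. There are two free actions of $(\Z/2)^4$ on simply connected smooth projective surfaces for which the groups \textup{(\ref{H1})} have different orders.
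\end{theorem}

\begin{remark}
If $G=\Z/m$, $H_1(M,\Z)=0$ and $\nu=1$, then Theorem \ref{thm-cyclic} gives $H^1(G,H^2(M,\Z))\simeq\Lambda$. This contains Shinder's theorem, and for rational $M$ it can also be extracted from the algorithm of \cite{KT}. We do not claim a formula in terms of genera and ramification indices beyond the cases in Theorem \ref{thm-cyclic}. In the remaining cases the answer is given by Theorems \ref{main-thm} and \ref{thm-mu}.
\end{remark}

\begin{example}
Let $X$ be an Enriques surface and $X'$ its $K3$ cover, with involution $\sigma$. Take a sufficiently ample line bundle $L$ on $X$ and a smooth curve $B\in|2L+K_X|$, of genus $g$. The preimage of $B$ in $X'$ is connected, and it is cut out by an anti-invariant section $s$ of the pull-back of $2L$. The double cover $M=\{z^2=s\}$ of $X'$ is simply connected, because its branch curve is smooth and ample \cite{Co}. The map $(P,z)\mapsto(\sigma P,iz)$ generates an action of $G=\Z/4$ on $M$ with $\nu=2$, $e_B=2$, $r_B=1$. Theorem \ref{thm-cyclic} gives
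\[
H^1(G,H^2(M,\Z))\simeq(\Z/4)^2\oplus(\Z/2)^{2g-2}.
\]
Elements of order $4$ occur, although no stabilizer has order greater than $2$.
\end{example}

As in \cite{Sh}, we work with equivariant cohomology, the Hochschild-Serre spectral sequence and equivariant Gysin maps. The comparison of $M$ with $\Sigma$ is a standard method for group actions on four-manifolds, see for instance \cite{Ed,Mc}. In degree $3$ the two differ by loops in the free part of $X$, and in Section \ref{sec-loops} we show that only the classes of these loops in $H_1(X,\Z)$ matter. Theorem \ref{main-thm} is deduced in Section \ref{sec-main}.

For cyclic $G$ we compute $H^3_G(M,\Z)$ in Section \ref{sec-cyclic}. Without a fixed point this group may account for only a part of (\ref{H1}). In Section \ref{sec-pairing} we recover the rest from an alternating pairing. Theorem \ref{thm-mu} is proved in Section \ref{sec-mu}.

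Two further results are close to ours. The group $\Lambda$ appears in Koll\'ar's computation of the cohomology of five-dimensional Seifert bundles \cite{Ko}. For free actions on simply connected four-manifolds, the role of the class $\mu\in H_4(G,\Z)$ in the structure of the second homology module is known from the work of Hambleton and Kreck \cite{HK}.

\subsection*{Notation}

From now on homology and cohomology have integer coefficients unless stated otherwise. The surface $M$ is connected, and $G_P$ is the stabilizer of $P\in M$. We put $U=M\setminus\Sigma$ and $V=U/G$; these are connected oriented real four-manifolds. The group (\ref{H1}) is denoted by $\HH$.

\section{Equivariant cohomology}\label{sec-equiv}

For a $G$-space $W$ we write $W_G=(W\times EG)/G$ and
\[
H^*_G(W)=H^*(W_G)=\mathbb H^*(G,C^*(W)).
\]
For an invariant locally closed subset $W\subset M$ we define $H^*_{c,G}(W)$ as the hypercohomology of $G$ with coefficients in the compactly supported cochains of $W$. These groups have the usual long exact sequence for an open subset and its complement, natural with respect to open embeddings. If $W\subset U$ is open and invariant, Poincar\'e duality gives
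\begin{equation}\label{eq-PD}
H^j_{c,G}(W)=H^j_c(W/G)\simeq H_{4-j}(W/G).
\end{equation}
In particular $H^j_G(M,\Sigma)\simeq H_{4-j}(V)$.

The projection $q\colon W_G\to W/G$ has the Leray spectral sequence
\begin{equation}\label{eq-leray}
H^a(W/G,R^bq_*\Z)\implies H^{a+b}_G(W).
\end{equation}
The stalk of $R^bq_*\Z$ at the orbit of $P$ is $H^b(G_P)$. Hence $R^1q_*\Z=0$ and $H^1_G(M)=H^1(X)$. For $W=\Sigma$ we put $\FF=R^2q_*\Z$. Its stalks are the character groups of the stabilizers.

The next two lemmas express the terms of (\ref{eq-K}) through the stabilizers. For any $G$ we let $B$ run over the irreducible curves in $\Sigma/G$, and we write $e_B$ for the ramification index of $M\to X$ over $B$.

\begin{lemma}\label{lem-sigma}
There is an exact sequence
\begin{multline*}
0\to H^1(\Sigma/G,\FF)\to H^3_G(\Sigma)\to\bigoplus_PH^3(G_P)\\
\to\bigoplus_B\Z/e_B\to H^4_G(\Sigma)\to\prod_PH^4(G_P),
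\end{multline*}
where $P$ runs over representatives of the orbits in $\Sigma$.
\end{lemma}
\begin{proof}
The stabilizer of a general point over $B$ acts faithfully on the normal line, so it is cyclic of order $e_B$. Thus $R^3q_*\Z$ has finite support. Outside a finite set, the normal character identifies $\FF|_B$ with the constant sheaf $\Z/e_B$, and therefore $H^2(\Sigma/G,\FF)=\bigoplus_B\Z/e_B$. The sequence now follows from (\ref{eq-leray}), since $\Sigma/G$ has real dimension at most $2$.
\end{proof}

\begin{lemma}\label{lem-one}
If $\Sigma/G$ contains at most one irreducible curve, then
\[
\Ker\bigl(H^4(G)\to H^4_G(\Sigma)\bigr)=\Ker\Bigl(H^4(G)\to\prod_PH^4(G_P)\Bigr).
\]
\end{lemma}
\begin{proof}
This is clear if $\Sigma$ is finite. Suppose that there is one curve $B$, and let $\tau\in H^4_G(M)$ be the Gysin class of the orbit over a general point of $B$. Its restriction to $\Sigma$ is the class of this orbit in $\Sigma$ multiplied by the normal character. This is the image of a generator of $\Z/e_B$ in Lemma \ref{lem-sigma}.

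Let $c\in H^4(G)$ vanish on all stabilizers. By Lemma \ref{lem-sigma} there is an integer $k$ such that $c-k\tau$ vanishes on $\Sigma$. By (\ref{eq-PD}) the class $c-k\tau\in H^4_G(M)$ is then a multiple of the class of a free orbit. Passing to $H^4(M)=\Z$, we see that $|G|$ divides $k|G|/e_B$. Hence $e_B$ divides $k$, and $c$ vanishes on $\Sigma$.
\end{proof}

\section{Loops in the quotient surface}\label{sec-loops}

By a \emph{standard neighbourhood} of a finite invariant subset of $M$ we mean an invariant disjoint union $\Omega$ of small open balls around its points, taken in coordinates which linearize the stabilizers. A \emph{small loop} is an element of $H_1(V)$ which comes from $H_1((\Omega\setminus\Sigma)/G)$ for some such $\Omega$.

\begin{lemma}\label{lem-small}
The map $H_1(V)\to H_1(X)$ is surjective, and its kernel is generated by small loops.
\end{lemma}
\begin{proof}
Let $j\colon V\to X$ be the inclusion. If $\Omega$ is a standard neighbourhood of one orbit, then $(\Omega\setminus\Sigma)/G$ is connected. Thus $j_*\Q/\Z=\Q/\Z$, and the stalk of $R^1j_*\Q/\Z$ at this orbit is $H^1((\Omega\setminus\Sigma)/G,\Q/\Z)$. The exact sequence
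\[
0\to H^1(X,\Q/\Z)\to H^1(V,\Q/\Z)\to H^0(X,R^1j_*\Q/\Z)
\]
identifies the characters of $H_1(X)$ with those characters of $H_1(V)$ which vanish on small loops. This is equivalent to the claim.
\end{proof}

\begin{lemma}\label{lem-iota}
The map $H_1(V)\simeq H^3_G(M,\Sigma)\to H^3_G(M)$ factors through a homomorphism
\[
\iota\colon H_1(X)\to H^3_G(M).
\]
The composition of $\iota$ with $H^3_G(M)\to H^3(M)^G\simeq H_1(M)^G$ is $t$.
\end{lemma}
\begin{proof}
On $H_1((\Omega\setminus\Sigma)/G)\simeq H^3_{c,G}(\Omega\setminus\Sigma)$ our map factors through $H^3_{c,G}(\Omega)$. This group is zero, because $H^b_c(\Omega)=0$ for $b\ne4$. So the first claim follows from Lemma \ref{lem-small}. The second holds because the pull-back $H^3_c(V)\to H^3_c(U)$ is Poincar\'e dual to taking preimages of loops.
\end{proof}

The following is a homological form of a theorem of Armstrong \cite{Arm}.

\begin{lemma}\label{lem-H1}
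If $H_1(M)=0$, then $H_1(X)\simeq(G/G_0)^\ab$.
\end{lemma}
\begin{proof}
We have $H^1_G(M,\Q/\Z)=\Hom(G,\Q/\Z)$. The sequence (\ref{eq-leray}) with coefficients $\Q/\Z$ identifies $H^1(X,\Q/\Z)$ with the subgroup of characters which vanish on every $G_P$.
\end{proof}

\section{The exact sequence for $H^1(G,H^2(M,\Z))$}\label{sec-main}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Put $K^j(M)=\mathbb H^j(G,\Cone(Q\to C^*(M)))$. This cone has cohomology $H^b(M)$ in degrees $b\ge2$, and none in lower degrees. The hypercohomology spectral sequence therefore gives
\begin{equation}\label{eq-ker}
\HH=\Ker\bigl(K^3(M)\to H^3(M)^G\bigr).
\end{equation}

Restriction from $\Cone(Q\to C^*(M))$ to $\Cone(Q\to C^*(\Sigma))$ is surjective with kernel $C^*(M,\Sigma)$. Using (\ref{eq-PD}) we get an exact sequence
\begin{equation}\label{eq-long}
K^2(\Sigma)\to H_1(V)\to K^3(M)\to K^3(\Sigma)\to H_0(V)=\Z.
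\end{equation}
The cohomology of $\Cone(Q\to C^*(\Sigma))$ is finitely generated and vanishes in degrees above $2$. Hence $K^3(\Sigma)$ is finite, and the last map in (\ref{eq-long}) is zero. The second map factors through $H^3_G(M)$, so by Lemma \ref{lem-iota} it factors through the quotient $H_1(X)$ of $H_1(V)$. We obtain an exact sequence
\begin{equation}\label{eq-short}
K^2(\Sigma)\to H_1(X)\overset{\phi}{\to}K^3(M)\to K^3(\Sigma)\to0.
\end{equation}

Let $\psi\colon K^3(M)\to H_1(M)^G$ be the map in (\ref{eq-ker}). By Lemma \ref{lem-iota} we have $\psi\phi=t$. The kernel-cokernel sequence of this composition is
\[
\Ker\phi\to\Ker t\to\Ker\psi\to\Coker\phi\to\Coker t.
\]
By (\ref{eq-ker}) and (\ref{eq-short}) it yields the required sequence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
Here $\Coker t=0$, and $\Ker t=(G/G_0)^\ab$ by Lemma \ref{lem-H1}. The latter group vanishes if $G$ is perfect or has a fixed point. If $p_g(M)=0$, then $H^1(M,\OO_M)=H^2(M,\OO_M)=0$, so each element of $G$ has holomorphic Lefschetz number $1$. Hence each element has a fixed point, and $G_0=G$.
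\end{proof}

\begin{remark}
When $H_1(M)=0$, the surjection $\HH=K^3(M)\to K^3(\Sigma)$ commutes with the boundary maps to $H^4(G)$. Hence
\[
\Ker\bigl(H^4(G)\to H^4_G(M)\bigr)=\Ker\bigl(H^4(G)\to H^4_G(\Sigma)\bigr).
\]
For rational $M$ the exponential sequence identifies the left hand side with the third Amitsur group. So this group can also be read off from $\Sigma$.
\end{remark}

\begin{example}
Let $G$ act symplectically on a $K3$ surface. Each element has holomorphic Lefschetz number $2$, so $G_0=G$. The set $\Sigma$ is finite. Each $G_P$ acts freely on $S^3$, so $H^3(G_P)=0$. Therefore
\[
\HH\simeq\Ker\Bigl(H^4(G)\to\bigoplus_PH^4(G_P)\Bigr).
\]
\end{example}

\begin{example}
Let $M$ be the del Pezzo surface $w^2=z_1^4+z_2^4+z_3^4$ of degree $2$. Let $G=Q_8$ be generated by the maps which send $(z_1,z_2,z_3,w)$ to
\[
(iz_1,-iz_2,z_3,w)\qquad\text{and}\qquad(z_2,-z_1,z_3,-w).
\]
Then $\Sigma$ is the fixed locus of the centre. It consists of the elliptic curve $z_3=0$ and two points with stabilizer $\Z/4$. All stabilizers are cyclic, so $G$ has no fixed point.

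The second generator fixes four points of the elliptic curve, so the quotient $B$ of this curve is rational. Restricting characters to the centre maps $\FF$ onto the constant sheaf $\Z/2$ on $B$, with finitely supported kernel. Thus $H^3_G(\Sigma)=0$ by Lemma \ref{lem-sigma}. The group $H^4(Q_8)=\Z/8$ surjects onto $H^4$ of every subgroup. Corollary \ref{cor-main}, (\ref{eq-K}) and Lemma \ref{lem-one} now give $\HH\simeq\Z/2$, and this group maps isomorphically onto the third Amitsur group. Actions of $Q_8$ of this kind were found in \cite{TZ} by a computation with the Picard module.
\end{example}

\section{Cohomology of cyclic actions}\label{sec-cyclic}

In this section and the next $G=\Z/m$. Let $x=c_1(\chi)$, so that $H^*(G)=\Z[x]/(mx)$. We embed $H^2(G)$ in $\Q/\Z$ by $x\mapsto1/m$, and we identify $H^2(I_B)$ with $\Z/e_B$ by $x\mapsto1$.

The fixed locus of any subgroup is smooth. Hence $D_B$ and $B=D_B/G$ are smooth. For the same reason, if two different curves $B$ and $B'$ meet, then $I_B\cap I_{B'}$ is trivial, so that $e_B$ and $e_{B'}$ are coprime.

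We fix a finite invariant set $S\subset\Sigma$ which meets every irreducible component of $\Sigma$ and contains, for each $B$, all points of $D_B$ with stabilizer larger than $I_B$. Then $(\Sigma\setminus S)/G$ is the disjoint union of the non-compact curves $B^\circ=(D_B\setminus S)/G$, and the surface $X^\circ=(M\setminus S)/G$ is smooth.

The following theorem extends \cite[Theorem 6.1]{Sh} to all cyclic actions on all surfaces.

\begin{theorem}\label{thm-H3}
Restriction to $\Sigma$ gives an exact sequence
\[
0\to H_1(X)\overset{\iota}{\to}H^3_G(M)\overset{\rho}{\to}\Lambda\to0.
\]
For $\xi\in H^1(X)=H^1_G(M)$ we have $\rho(x\cup\xi)=(\xi|_B)_B$.
\end{theorem}
\begin{proof}
All stabilizers are cyclic, so $H^3_G(\Sigma)=H^1(\Sigma/G,\FF)$ by Lemma \ref{lem-sigma}. Restriction of characters maps $\FF$ to the direct sum of the constant sheaves $H^2(I_B)$ on the curves $B$. This map is surjective by the coprimality noted above, and its kernel has finite support. Hence $H^3_G(\Sigma)\simeq\Lambda$. Under this isomorphism $x\cup\xi$ goes to $(\xi|_B)_B$.

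Consider the exact sequence
\[
H^2_G(\Sigma)\overset{\partial}{\to}H_1(V)\to H^3_G(M)\overset{\rho}{\to}\Lambda\to H_0(V)=\Z.
\]
The last map is zero. By Lemmas \ref{lem-small} and \ref{lem-iota} it remains to show that $\partial c$ is a small loop for every $c\in H^2_G(\Sigma)$.

The curves $B^\circ$ are non-compact, so (\ref{eq-leray}) gives $H^2_G(\Sigma\setminus S)=\bigoplus_BH^2(I_B)$. The equivariant Chern class $c_1^G(\OO_M(D_B))\in H^2_G(M)$ restricts to a generator of the summand $H^2(I_B)$, namely the normal character, and to zero in the other summands. Classes restricted from $M$ are killed by $\partial$. We may therefore assume that $c$ vanishes on $\Sigma\setminus S$. Then $c$ comes from $H^2_{c,G}(\Sigma\cap\Omega)$, where $\Omega$ is a standard neighbourhood of $S$. By naturality $\partial c$ comes from $H^3_{c,G}(\Omega\setminus\Sigma)$, as required.
\end{proof}

We now determine this extension, together with the pairing
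\begin{equation}\label{eq-pair}
\la\alpha,\alpha'\ra=\int_M\alpha\cup\alpha'\in H^2(G)\subset\Q/\Z,\qquad\alpha,\alpha'\in H^3_G(M).
\end{equation}
Here $\int_M\colon H^j_G(M)\to H^{j-4}(G)$ is integration along the fibres of $M_G\to BG$.

For $\gamma\in H_1(B)$ let $\gamma^*\in H^1(B)=H^1_G(D_B)$ be its Poincar\'e dual. Let $s_B(\gamma)\in H^3_G(M)$ be the image of $\gamma^*$ under the equivariant Gysin map of $D_B\subset M$; see \cite[Section 8]{Sh}.

\begin{lemma}\label{lem-gysin}
\textup{(1)} The element $\rho(s_B(\gamma))$ has component $w_B^{-1}\gamma^*$ at $B$, and its other components vanish.

\textup{(2)} We have $e_Bs_B(\gamma)=\iota(\gamma)$, where on the right $\gamma$ is regarded as a class in $H_1(X)$.

\textup{(3)} We have $\la\alpha,\alpha'\ra=\la\rho\alpha,\rho\alpha'\ra$ for all $\alpha,\alpha'\in H^3_G(M)$.
\end{lemma}
\begin{proof}
Represent $\gamma$ by a cycle in $B^\circ$. Then $s_B(\gamma)$ is supported on the preimage of this cycle, which meets no other $D_{B'}$. The restriction of $s_B(\gamma)$ to $D_B$ is $c_1^G(\NN)\cup\gamma^*$, where $\NN$ is the normal bundle. Since $c_1^G(\NN)$ restricts to $w_B^{-1}x\in H^2(I_B)$, we get (1).

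Over $B^\circ$ the map $M\to X$ is locally $(z_1,z_2)\mapsto(z_1,z_2^{e_B})$. So the Thom class of $B^\circ\subset X^\circ$ pulls back to $e_B$ times the equivariant Thom class of $D_B\setminus S$. Hence the Poincar\'e dual of $\gamma$ in $H^3_c(X^\circ)$ pulls back to $e_Bs_B(\gamma)$. On the other hand $\gamma$ is homologous in $X^\circ$ to a cycle in $V$, so this pull-back is $\iota(\gamma)$. This proves (2).

Since $H^6_G(M,\Sigma)=0$ by (\ref{eq-PD}), the image of $\iota$ is orthogonal to all of $H^3_G(M)$. By (1) it suffices to check (3) for $s_B(\gamma)$ and $s_{B'}(\gamma')$. If $B\ne B'$, both sides vanish. If $B=B'$, the projection formula gives
\[
\la s_B(\gamma),s_B(\gamma')\ra=\int_{D_B}c_1^G(\NN)\cup\gamma^*\cup\gamma'^*.
\]
The class $\gamma^*\cup\gamma'^*$ is $\gamma^*\cdot\gamma'^*$ times the class of a point of $B^\circ$. The map $D_B\to B$ is unramified over this point, so the point class pulls back to the Gysin class of an orbit $G/I_B\subset D_B$. Integration over this orbit is the corestriction $H^2(I_B)\to H^2(G)$, which sends the restriction of $x$ to $(m/e_B)x$. The integral is therefore $w_B^{-1}(\gamma^*\cdot\gamma'^*)/e_B$, and this equals $\la w_B^{-1}\gamma^*,w_B^{-1}\gamma'^*\ra$.
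\end{proof}

\section{The pairing on $H^1(G,H^2(M,\Z))$}\label{sec-pairing}

We keep $G=\Z/m$, and we assume that $H_1(M)$ is torsion-free. Then $H^*(M)$ is torsion-free, and $H^b(M)$ is the dual lattice of $H^{4-b}(M)$.

For a $G$-lattice $L$ the cup product $\hat H^a(G,L)\times\hat H^{-a}(G,L^*)\to\hat H^0(G,\Z)$ in Tate cohomology is a perfect pairing, and multiplication by $x$ is an isomorphism on Tate cohomology \cite[VI.7, VI.9]{Br}. So we have perfect pairings
\begin{equation}\label{eq-tate}
\hat H^a(G,H^b(M))\times\hat H^{2-a}(G,H^{4-b}(M))\to H^2(G)\subset\Q/\Z.
\end{equation}
For $(a,b)=(1,2)$ this is a perfect pairing on $\HH$.

\begin{lemma}\label{lem-alt}
The pairing on $\HH$ is alternating.
\end{lemma}
\begin{proof}
Let $g$ generate $G$, let $c$ be a $1$-cocycle with values in $H^2(M)$, and put $y=c(g)$. Then $\sum_{i=0}^{m-1}g^iy=0$. The canonical class is invariant, so $K_M\cdot y=0$. Since $y^2\equiv K_M\cdot y\pmod2$, the number $y^2$ is even.

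An isomorphism $H^2(G)\simeq\Z/m$ is given on $2$-cocycles by $h\mapsto\sum_ih(g^i,g)$. It sends $c\cup c$, up to sign, to
\[
\sum_{0\le j<i<m}g^jy\cdot g^iy=\frac12\Bigl(\Bigl(\sum_ig^iy\Bigr)^2-my^2\Bigr)=-m\cdot\frac{y^2}2,
\]
which is zero modulo $m$.
\end{proof}

Consider the Hochschild-Serre spectral sequence
\[
E_2^{a,b}=H^a(G,H^b(M))\implies H^{a+b}_G(M).
\]
Let $\Theta=H^3_G(M)_\tors$, which is the kernel of $H^3_G(M)\to H^3(M)$. No differential enters $E^{1,2}_r$, so there is a map
\[
\eps\colon\Theta\to E_\infty^{1,2}\subset\HH.
\]
Let $Z=E_\infty^{1,2}$ be its image. The spectral sequence is multiplicative, so $\eps$ carries the pairing (\ref{eq-pair}) to the pairing on $\HH$.

\begin{lemma}\label{lem-coiso}
We have $\Ker\eps=x\cup H^1(X)$ and $Z^\perp\subset Z$.
\end{lemma}
\begin{proof}
Since $H^3(G)=0$, we have $\Ker\eps=E_\infty^{2,1}$. Multiplication by $x$ commutes with $d_2$. It is surjective as a map $E_2^{0,1}\to E_2^{2,1}$, and injective as a map $E_2^{2,0}\to E_2^{4,0}$. Hence it maps $E_\infty^{0,1}=H^1_G(M)=H^1(X)$ onto $E_\infty^{2,1}$. This proves the first claim.

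Inverting $x$ gives a multiplicative spectral sequence $\hat E_r=E_r[x^{-1}]$ with $\hat E_2^{a,b}=\hat H^a(G,H^b(M))$. No differential enters the top row, so $\hat E_r^{2,4}\subset\Q/\Z$, and the product defines pairings
\[
\hat E_r^{a,b}\times\hat E_r^{2-a,4-b}\to\Q/\Z.
\]
Suppose that $d_r\alpha$ and $\alpha'$ have complementary bidegrees. Then $\alpha\alpha'$ lies in row $r+3\ge5$ and vanishes. By the Leibniz rule, $d_r$ is self-adjoint up to sign. Starting from (\ref{eq-tate}), induction on $r$ shows that the pairings are perfect on every page, and that the annihilator of $\Ker d_r$ is the image of $d_r$. Consequently, in $\hat E_2^{1,2}=\HH$ the annihilator of the permanent cycles is the subgroup of boundaries, which consists of permanent cycles.

The differentials leaving the position $(1,2)$ take values in $E_2^{3,1}$ and in $E_3^{4,0}=E_2^{4,0}/d_2E_2^{2,1}$. These groups do not change when $x$ is inverted. So the subgroup of permanent cycles in $\hat E_2^{1,2}$ is $Z$.
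\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cyclic}\,(2)]
Define
\[
\lambda\colon H^3_G(M)\to\Hom(H^1(X),\Z),\qquad\lambda(\alpha)(\xi)=\int_M\alpha\cup\xi.
\]
By rational Poincar\'e duality $\Ker\lambda=\Theta$. By Lemma \ref{lem-iota} we have $\lambda(\iota\gamma)(\xi)=\pm m\,\xi(\gamma)$, so $\lambda\iota$ has image $m\Hom(H^1(X),\Z)$. Lemma \ref{lem-gysin}\,(3) gives
\[
\la\rho\alpha,\rho(x\cup\xi)\ra=\lambda(\alpha)(\xi)/m\in\Q/\Z.
\]
The elements $\rho(x\cup\xi)$ make up $J$. Thus $\rho\alpha\in J^\perp$ if and only if $\alpha\in\Theta+\iota H_1(X)$. In other words,
\[
\rho(\Theta)=J^\perp.
\]
As $x\cup\xi\in\Theta$, we get $J\subset J^\perp$.

The radical of the pairing on $J^\perp$ is $J$. By Theorem \ref{thm-H3}, the radical of the pairing on $\Theta$ is therefore
\[
\Theta\cap\rho^{-1}(J)=\iota(H_1(X)_\tors)+x\cup H^1(X),
\]
and the quotient of $\Theta$ by this radical is $J^\perp/J$.

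Put $R=Z^\perp$. By Lemma \ref{lem-coiso} this is the radical of the pairing on $Z=\Theta/(x\cup H^1(X))$. Hence $Z/R\simeq J^\perp/J$ and
\begin{equation}\label{eq-R}
R\simeq H_1(X)_\tors\big/\iota^{-1}\bigl(x\cup H^1(X)\bigr).
\end{equation}
Finally $\HH/Z\simeq\Hom(R,\Q/\Z)$, because the pairing on $\HH$ is perfect. The required filtration is $R\subset Z\subset\HH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cyclic}\,(1)]
By Lemma \ref{lem-H1}, $H_1(X)=G/G_0$ is cyclic of order $\nu$; let $u$ be a generator. We have $H^1(X)=0$ and $H^3(M)=0$, so $\eps$ identifies $H^3_G(M)$ with $Z$. By part (2),
\[
R=\Z u,\qquad Z=u^\perp,\qquad|\HH|=\nu^2\prod_Be_B^{2g_B}=|T|^2.
\]

The covering $M/G_0\to X$ is unramified with group $H_1(X)$, and its restriction to $B$ is $D_B/G_0$. The image of $H_1(B)\to H_1(X)$ is the stabilizer of a component of $D_B/G_0$. The stabilizer in $G$ of a component of $D_B$ has index $r_B$, so this image is generated by $r_Bu$.

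Suppose that $g_B>0$. As $H_1(B)$ has rank at least $2$, the surjection $H_1(B)\to\Z\cdot r_Bu$ lifts to a surjection $H_1(B)\to\Z$. The symplectic group acts transitively on surjections to $\Z$. We can therefore choose a symplectic basis $\alpha_{B,i},\beta_{B,i}$ of $H_1(B)$ such that every $\alpha_{B,i}$ maps to $r_Bu$ and every $\beta_{B,i}$ maps to $0$. Put $a_{B,i}=s_B(\alpha_{B,i})$ and $b_{B,i}=s_B(\beta_{B,i})$. Lemma \ref{lem-gysin}\,(2) gives
\[
e_Ba_{B,i}=r_Bu,\qquad e_Bb_{B,i}=0.
\]

By Theorem \ref{thm-H3} and Lemma \ref{lem-gysin}\,(1), the subgroup generated by $u$ and the $a_{B,i}$ has order $\nu\prod e_B^{g_B}$. It is thus isomorphic to $T$, and we denote it by $T$. The subgroup $W$ generated by the $b_{B,i}$ injects into $\Lambda$, and $Z=T+W$. By Lemma \ref{lem-gysin}\,(3), $W$ is isotropic.

Since $\Z u\cap W=0$ and the pairing on $\HH$ is perfect, there is $v\in\HH$ with
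\[
\la u,v\ra=1/\nu,\qquad\la W,v\ra=0.
\]
Then $v$ generates $\HH/Z$. Put $T'=W+\Z v$, so that $\HH=T+T'$. By Lemma \ref{lem-alt} the subgroup $T'$ is isotropic, so $|T'|\le|\HH|^{1/2}=|T|$. This forces $\HH=T\oplus T'$ and $T'=T'^\perp$. Therefore
\[
T'\simeq\Hom(\HH/T',\Q/\Z)\simeq T.\qedhere
\]
\end{proof}

\section{Equivariant fundamental class}\label{sec-mu}

We return to arbitrary $G$ and $M$, and we fix $f\colon M\to Y$ as in the introduction. The map $f$ is an isomorphism on $H^0$ and $H^1$, so we may take $Q$ to be the truncation of $C^*(Y)$. The exact sequence of low degree terms shows that $H_1^G(M)\simeq H_1^G(Y)$. Relative chains and cochains will be understood as mapping cones.

Choose a free resolution $\PP$ of the $G$-module $\Z$ and a diagonal $\PP\to\PP\otimes\PP$. Let $F$ be either $G$ or the trivial subgroup $1$. Put
\[
C^*_F(-)=\Hom_F(\PP,C^*(-)),\qquad C_*^F(-)=\PP\otimes_FC_*(-),
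\]
and $\KK_F=\Hom_F(\PP,\Cone(Q\to C^*(\Sigma)))$. Let $z_G$ be a relative cycle representing $\mu$, and let $z_1$ be its transfer. Define $\CC_F$ as the cone of the chain map
\begin{equation}\label{eq-cap}
\KK_F[-1]\to C^*_F(Y,\Sigma)\overset{\cap z_F}{\longrightarrow}C^F_{4-*}(Y).
\end{equation}

The projection formula holds at the level of chains, so restriction of cochains and transfer of chains define a map $\CC_G\to\CC_1$. Changing $z_G$ by a boundary changes the two maps (\ref{eq-cap}) by compatible homotopies. Thus $\CC_G\to\CC_1$ depends, up to isomorphism, only on $f|_\Sigma$ and $\mu$. Theorem \ref{thm-mu}\,(1) now follows from the next statement.

\begin{theorem}\label{thm-cone}
There is an isomorphism
\begin{equation}\label{eq-cone}
H^1(G,H^2(M,\Z))\simeq\Ker\bigl(H^3(\CC_G)\to H^3(\CC_1)\bigr).
\end{equation}
The first map in Theorem \ref{main-thm} is, up to sign, the composition
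\[
K^2(\Sigma)\to H^3_G(Y,\Sigma)\overset{\cap\mu}{\longrightarrow}H_1^G(Y)\simeq H_1^G(M)\to H_1(X).
\]
\end{theorem}
\begin{proof}
Take $z_G$ to be the image of a fundamental cycle of $(M_G,\Sigma_G)$. Then (\ref{eq-cap}) factors as
\[
\KK_F[-1]\to C^*_F(M,\Sigma)\to C^F_{4-*}(Y).
\]
On cohomology the second arrow is the duality isomorphism $H^j_F(M,\Sigma)\simeq H_{4-j}(U/F)$, followed by the natural map to $H^F_{4-j}(Y)$. This proves the second claim.

Write $K^j_F$ for the groups $K^j$ formed with $F$ in place of $G$. The cone of the first arrow computes $K^*_F(M)$. So we get a map from the exact sequence
\[
K^2_F(\Sigma)\to H_1(U/F)\to K^3_F(M)\to K^3_F(\Sigma)\to H_0(U/F)
\]
to the exact sequence
\[
K^2_F(\Sigma)\to H_1^F(Y)\to H^3(\CC_F)\to K^3_F(\Sigma)\to H_0^F(Y).
\]
It is the identity on the first and fourth terms, and it is bijective on the fifth.

The map $H_1(U/F)\to H_1^F(M)\simeq H_1^F(Y)$ is surjective, as $\Sigma$ has real codimension at least $2$. Its kernel maps to zero in $H_1(M/F)$, and hence in $K^3_F(M)$. For $F=G$ this follows from Lemma \ref{lem-iota}, and for $F=1$ from $K^3_1(M)=H^3(M)\simeq H_1(M)$. We may therefore replace $H_1(U/F)$ by $H_1^F(Y)$ in the first sequence. The five lemma gives $K^3_F(M)\simeq H^3(\CC_F)$. These isomorphisms commute with the passage from $G$ to $1$, so (\ref{eq-cone}) follows from (\ref{eq-ker}).
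\end{proof}

For a free action on a smooth projective surface $A$, write $\mu_A\in H_4(G)$ for the image of $[A/G]$ under the classifying map $A/G\to BG$.

\begin{lemma}\label{lem-abelian}
There is a free action of $G=(\Z/2)^4$ on an abelian surface $A$ such that $\cap\,\mu_A\colon H^3(G)\to H_1(G)$ is non-zero.
\end{lemma}
\begin{proof}
Let $E$ be an elliptic curve with a basis $\tau_1,\tau_2$ of $E[2]$. Let $\eta$ be the character of $E[2]$ with $\eta(\tau_1)=1$ and $\eta(\tau_2)=-1$. The group $G=E[2]\times E[2]$ acts freely on $A=E\times E$ by
\[
(a,b)\cdot(z_1,z_2)=(z_1+a,\ \eta(a)z_2+b).
\]
Let $P\in E$ have order $4$, and let $C,C'\subset A/G$ be the images of $E\times\{0\}$ and $E\times\{P\}$. The pull-back of $C-C'$ is $E\times E[2]-E\times(P+E[2])$. This divisor is principal, because $4P=0$. So $\OO(C-C')$ is the flat line bundle given by a character of $G$, and its Chern class is $\beta\psi$ for some $\psi\in H^1(G,\Q/\Z)$. Here $\beta$ denotes the Bockstein map.

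Both $C$ and $C'$ are copies of $E/E[2]$. The monodromy sends a suitable basis of $\pi_1(C)$ to $(\tau_1,0)$, $(\tau_2,0)$, and a suitable basis of $\pi_1(C')$ to $(\tau_1,0)$, $(\tau_2,2P)$. Hence in $H_2(G)=\bigwedge^2G$ we have
\[
\beta\psi\cap\mu_A=[C]-[C']=(\tau_1,0)\wedge(0,2P)\ne0.
\]
Choose $\alpha\in H^2(G,\Q/\Z)$ which is non-zero on this class. Lifting $\alpha$ and $\psi$ to rational cochains and applying the Leibniz rule, we get
\[
(\beta\alpha\cup\psi)(\mu_A)=\pm(\alpha\cup\beta\psi)(\mu_A)\ne0.
\]
Thus $\beta\alpha\cap\mu_A\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-mu}\,(2)]
For a free action on a simply connected surface $M$ we take $Y$ to be a point. Then $K^j(\Sigma)=H^{j+1}(G)$. Corollary \ref{cor-main} and Theorem \ref{thm-cone} give an exact sequence
\[
H^3(G)\overset{\cap\mu_M}{\longrightarrow}H_1(G)\to\HH\to H^4(G)\to0.
\]
With $G$ and $A$ as in Lemma \ref{lem-abelian}, it suffices to find such surfaces $M_0$ and $M_1$ with $\mu_{M_0}=0$ and $\mu_{M_1}=\mu_A$. We use a variant of the Godeaux-Serre construction.

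Embed $A$ equivariantly in the projectivization $\P^n$ of a linear representation of $G$. After adding a copy of the regular representation, the non-free locus of $\P^n$ has codimension at least $5$. Intersect $n-4$ general hypersurfaces of large degree in $\P^n/G$ which contain $A/G$. The resulting fourfold misses the image of the non-free locus, and it is smooth outside $A/G$ by Bertini's theorem. It is also smooth along $A/G$. Indeed, the differentials of the equations are $n-4$ general sections of a globally generated twist of the conormal bundle. This bundle has rank $n-2$, so the sections become dependent only in codimension $3$.

The preimage $N\subset\P^n$ of this fourfold is a smooth complete intersection. It is simply connected, it contains $A$, and $G$ acts freely on it. Let $N'$ be the blow up of $N$ along $A$; it is again simply connected. Let $\mathcal E\subset N'/G$ be the exceptional divisor, and let $h$ be the pull-back of an ample class on $N/G$. For large $k$ the class $L=2kh-\mathcal E$ is very ample on $N'/G$.

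Let $M_1\subset N'$ be the preimage of the intersection of two general members of $|L|$, and define $M_0$ in the same way using $|2L|$. These are smooth surfaces with free $G$-actions, and they are simply connected by the Lefschetz theorem. The classes $\mu_{M_1}$ and $\mu_{M_0}$ are the images of $L^2$ and $4L^2$ under
\[
H_4(N'/G)\to H_4(N/G)\to H_4(G).
\]
The group $H_4(G)$ is killed by $2$, and $\mathcal E^2$ pushes forward to $-[A/G]$. Hence $\mu_{M_0}=0$ and $\mu_{M_1}=\mu_A$.
\end{proof}

\end{document}
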